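\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbf F}
\def\Z{\mathbf Z}
\def\Q{\mathbf Q}
\def\fq{\mathbf F_q}
\def\cX{\mathcal X}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\fr{\mathbf{Fr}}
\def\rk{\operatorname{rk}}

\begin{document}

\title[Special linear series of curves with many points]
{On special linear series of curves with many rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX$ be a curve of genus $g\ge2$ over $\fq$ with $N$ rational points.
Consider bundles on $\cX$ of slope at most $\nu(g-1)$ whose sections
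generate the jets of sufficiently high order at one rational point.
\begin{enumerate}
\item[\rm(1)] If such a bundle exists with $0<\nu<1/2$, then
$N\le(\sqrt{1+4(q-1)\nu(1-\nu)}-1+\epsilon)(g-1)$. This is below the
Drinfeld-Vl\u adu\c t bound.
\item[\rm(2)] The threshold $1/2$ is exact for $q=4$.
\item[\rm(3)] If $q$ is not a square, then $N$ stays below the
Drinfeld-Vl\u adu\c t bound even for some $\nu>1/2$.
\end{enumerate}
In the opposite direction, the curves of every family attaining the
Drinfeld-Vl\u adu\c t bound carry stable bundles of bounded rank and slope
at most $(1/2+\epsilon)(g-1)$ whose number of sections is linear in $g$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

An {\em optimal family} over $\fq$ is a sequence of curves over $\fq$ whose
genus $g$ tends to infinity and whose number $N$ of rational points
satisfies
$$
N/g\to\sqrt q-1\, .
$$
No larger limit is possible, by the theorem of Drinfeld and Vl\u adu\c t
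\cite{dv}. Optimal families exist when $q$ is a square, see \cite{ihara},
\cite{tvz}. For all other $q$ their existence is an open question.

The Riemann-Roch theorem supplies such curves with linear series of large
dimension as soon as the degree passes $g$. The problem treated here is how
far below $g$ the degree of a series of large dimension can lie. Divisors in
this range, on curves with many points, were brought up by Ben-Aroya and
Ta-Shma \cite{bt} in connection with small-bias sets, and Voloch
\cite{voloch} bounded their dimension by means of Castelnuovo's inequality.
Writing the degree as $d=\nu(g-1)$, the earlier results closest to ours are
the following.
\begin{enumerate}
\item[\rm(I)] Homma's bound \cite{homma} for a non-degenerate curve of degree
$d$ in $\mathbf P^r$ reads $N\le(q-1+o(1))d$ as $r\to\infty$. In an optimal
family it gives $\nu\ge1/(\sqrt q+1)$ in the limit.
\item[\rm(II)] If a $g^r_d$ has orders $0,1,\ldots,r$ at some rational point,
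then the St\"ohr-Voloch theorem \cite[Thm. 2.13]{sv} gives
\begin{equation}\label{eq1.1}
N\le(r-1)(g-1)+(q+r)d/r\, .
\end{equation}
For large $q$ and the best $r$, the right side is about $2\sqrt{q\nu}\,g$.
In an optimal family this gives a lower bound for $\nu$ which tends to $1/4$
as $q\to\infty$. A version of (\ref{eq1.1}) with two Frobenius morphisms is
due to Arakelian and Borges \cite{ab}.
\item[\rm(III)] In the Garcia-Stichtenoth tower, the point at infinity has
only $o(g)$ Weierstrass non-gaps below $g$; see \cite{pst}.
\end{enumerate}

To state our answer, let $\nu_q$ be the infimum of the numbers $\nu$ with the
following property. For every $k$, there is an optimal family over $\fq$ each
of whose curves has a linear series of degree at most $\nu(g-1)$ with first
orders $0,1,\ldots,k-1$ at some rational point. (The infimum of the empty set
is $\infty$.) Theorems \ref{thm3.1} and \ref{thm4.1} show that
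\begin{equation}\label{eq1.2}
\nu_q\ge\tfrac12\ \text{ for all $q$},\qquad \nu_4=\tfrac12,\qquad
\nu_q>\tfrac12\ \text{ if $q$ is not a square}.
\end{equation}
Thus $1/2$ is the exact threshold among those valid for every $q$. Below the
threshold we prove that
\begin{equation}\label{eq1.3}
N\le\Bigl(\sqrt{1+4(q-1)\nu(1-\nu)}-1+o(1)\Bigr)(g-1)
\qquad(k\to\infty)\, ,
\end{equation}
uniformly in the genus; see Corollary \ref{cor3.1}. For large $q$ this
improves on (\ref{eq1.1}) by the factor $\sqrt{1-\nu}$, and at $\nu=1/2$ it
meets the Drinfeld-Vl\u adu\c t bound. The series need not be defined over
$\fq$, and vector bundles are allowed.

The same threshold appears in an existence statement. By Theorem
\ref{thm4.2}, the curves of every optimal family carry stable bundles of
bounded rank and of slope at most $(1/2+\epsilon)(g-1)$ with at least
$\eta g$ sections, where $\eta>0$ depends only on $q$ and $\epsilon$. This
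should be compared with (III), and with compact Shimura curves of large
principal level over $\mathbf C$, where nothing of this kind happens up to
slope $g-1$; see Remark \ref{rem4.2}.

Both directions come from one object, an effective divisor $D$ on
$\cX\times\cX$ made of graphs of powers of the Frobenius morphism, taken with
multiplicities. Pushing a bundle through $D$ one way gives the upper bound
for $N$, and pushing the other way gives the special bundles. The degrees
involved are governed by a quadratic form in the multiplicities, which we
diagonalize in Lemma \ref{lemma3.1}. For an optimal family the comparison
with $1/2$ then comes down to the sign of $e^2-e$ for numbers
$e=m'-m\sqrt q$ with $m,m'\in\Z$. This is never negative if $q$ is a square,
and it can be made negative otherwise.

The vanishing at rational points which we exploit is that of the Frobenius
divisor of St\"ohr and Voloch. The intersection numbers of Frobenius graphs
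were used by Hallouin and Perret \cite{hp} to recover the
Drinfeld-Vl\u adu\c t bound from the Hodge index theorem, and our bundles are
secant bundles in the sense of Schwarzenberger \cite{schw}. The series giving
$\nu_4=1/2$ is Klein's theta series on the modular curve $X(\ell)$, reduced
modulo $2$.

We do not prove that optimal families fail to exist for non-square $q$;
Remark \ref{rem4.3} explains what is missing. Nor do we determine $\nu_q$ for
squares $q>4$, or remove the hypothesis on the orders. We expect that
hypothesis to be superfluous on modular curves.

\begin{conjecture*}
For every prime $p$ and every $\nu<1/2$, the linear series of degree at most
$\nu(g-1)$ on the curves $X(\ell)$ over $\bar\F_p$, $p\nmid\ell$, have
bounded dimension.
\end{conjecture*}

\section{Background}\label{s2}

This section fixes notation and collects the facts on bundles, Frobenius
correspondences and modular curves which are used later.

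{\bf Convention.} Curves are smooth, projective, geometrically connected and
of genus $g\ge2$. Points and bundles are taken over the algebraic closure of
the ground field, and bundles have positive rank.

\subsection{Bundles and Wronskians}\label{s2.1}

For a bundle $E$ on a curve $\cX$, put
$$
\nu(E):=\frac{\deg E}{(g-1)\rk E}\, .
$$
The Riemann-Roch theorem reads $\deg E=\chi(E)+(g-1)\rk E$. We say that $E$
{\em separates} an effective divisor $Z$ if the restriction
$H^0(E)\to H^0(E|_Z)$ is onto. So a line bundle separates $kP$ exactly when
its sections include ones vanishing at $P$ to the orders $0,1,\ldots,k-1$. If
$E$ separates a point, then $\det E$ has a non-zero section, and hence
$\deg E\ge0$.

Let $f_0,\ldots,f_{k-1}$ be sections of a line bundle $L$ of degree $d$.
Their Wronskian $W=\det(D_t^{(j)}f_i)_{0\le i,j<k}$, formed with the Hasse
derivatives in a local parameter $t$, is a section of
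$L^k\otimes\Omega^{k(k-1)/2}$. The latter has degree
\begin{equation}\label{eq2.1}
kd+k(k-1)(g-1)\, .
\end{equation}
The same definition applies to a smooth relative curve. If $W(P)\ne0$, then
$L$ separates $kP$. If $f_i=t^{n_i}+\cdots$ at $P$, then
\begin{equation}\label{eq2.2}
W=\det\Bigl(\binom{n_i}{j}\Bigr)\,t^{\sum_i(n_i-i)}+\cdots\, ,
\end{equation}
the dots standing for terms of higher order; see \cite[Sect. 1]{sv}.

\subsection{Frobenius correspondences}\label{s2.2}

Let $\cX$ be a curve over $\fq$ with Frobenius morphism $\fr$. Put
$N:=\#\cX(\fq)$ and $\lambda(\cX):=N/(g-1)$. Two points are {\em conjugate}
if they lie in the same orbit of $\fr$. Let
$\Gamma_u=\{(P,\fr^u(P))\}\subseteq\cX\times\cX$. It has degree $1$ over the
first factor and degree $q^u$ over the second, and
\begin{equation}\label{eq2.3}
\Gamma_u^2=-2(g-1)q^u\, ,\qquad
\Gamma_u\cdot\Gamma_v=q^u\,\#\cX(\F_{q^{v-u}})\ge q^uN\quad(u<v)\, ;
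\end{equation}
see for instance \cite{hp}.

By a {\em pattern} we mean a sequence $a=(a_0,a_1,\ldots)$ of non-negative
integers, almost all zero, with $a_0\ge1$. We write $|a|:=\sum_ia_i$,
$m_i:=a_0+\cdots+a_i$ and $m_{-1}:=0$. Giving a pattern is the same as giving
a non-decreasing, eventually constant sequence $(m_i)_{i\ge0}$ of positive
integers. For real $\lambda$, define
\begin{equation}\label{eq2.4}
\sigma(a,\lambda):=
\frac{\sum_{i\ge0}q^{-i}a_i(a_i-\lambda m_{i-1})}{\sum_{i\ge0}q^{-i}a_i}\, .
\end{equation}
This is a continuous non-increasing function of $\lambda$.

Let $n$ be any integer such that $a_i=0$ for $i>n$, and set
\begin{equation}\label{eq2.5}
D:=\sum_{i=0}^na_i\Gamma_{n-i}\, ,\qquad R:=\sum_{i=0}^na_iq^{n-i}\, .
\end{equation}
We view $D$ as a subscheme of $\cX\times\cX$. It is a Cartier divisor which
contains no fibre. Hence the projections $\pi_1,\pi_2:D\to\cX$ are finite and
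flat, of degrees $|a|$ and $R$ respectively.

\begin{lemma}\label{lemma2.1}
Let $E$ be a bundle of rank $r$ on $\cX$, and put
$\sigma:=\sigma(a,\lambda(\cX))$. Then
\begin{enumerate}
\item[\rm(1)] $\deg(\pi_{1*}\pi_2^*E)\le rR(g-1)\,(\nu(E)+\sigma-1);$
\item[\rm(2)] $\nu(\pi_{2*}\pi_1^*E)\le\sigma+|a|\,(\nu(E)-1)/R.$
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq2.3}),
$$
-\tfrac12D^2\le(g-1)\sum_iq^{n-i}a_i^2-N\sum_iq^{n-i}a_im_{i-1}
=(g-1)R\sigma\, .
$$
The canonical class of $\cX\times\cX$ has degree $(2g-2)(|a|+R)$ on $D$. The
adjunction formula therefore gives
$$
\chi(\cO_D)\le(g-1)(R\sigma-|a|-R)\, .
$$
By the projection formula, $\chi(\pi_2^*E)=R\deg E+r\chi(\cO_D)$ and
$\chi(\pi_1^*E)=|a|\deg E+r\chi(\cO_D)$. The bundles $\pi_{1*}\pi_2^*E$ and
$\pi_{2*}\pi_1^*E$ have these Euler characteristics, and their ranks are
$r|a|$ and $rR$. Thus
\begin{align*}
\deg(\pi_{1*}\pi_2^*E)&\le R\deg E+r(g-1)(R\sigma-R)\, ,\\
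\deg(\pi_{2*}\pi_1^*E)&\le|a|\deg E+r(g-1)(R\sigma-|a|)\, ,
\end{align*}
which are the two assertions.
\end{proof}

\subsection{Modular curves and Klein's theta series}\label{s2.3}

Let $\ell\ge7$ be odd and let $\mu$ be the order of
${\rm SL}_2(\Z/\ell\Z)/\{\pm1\}$. The modular curve $X(\ell)$ has $\mu/\ell$
cusps, permuted transitively by ${\rm SL}_2(\Z)$, and
\begin{equation}\label{eq2.6}
g-1=\mu(\ell-6)/12\ell\, .
\end{equation}
A local parameter at the cusp $\infty$ is $t=e^{2\pi i\tau/\ell}$.

\begin{lemma}\label{lemma2.2}
\begin{enumerate}
\item[\rm(1)] {\rm(\cite[Ch. 10]{km})} The curve $X(\ell)$ has a smooth
projective model over $\Z[1/\ell,\zeta_\ell]$ with geometrically connected
fibres. The cusps extend to disjoint sections, and $t$ is a formal parameter
along the section $\infty$.
\item[\rm(2)] {\rm(\cite{ihara2}, \cite[Sect. 3]{poonen})} For a prime
$p\nmid\ell$, the fibre over $\bar\F_p$ has $(p-1)\mu/12$ supersingular
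points, and it has a model over $\F_{p^2}$ on which all of them are rational.
\end{enumerate}
\end{lemma}

By part (1), a function on $X(\ell)$ whose expansion lies in $\Z[[t]]$ is
defined over $\Q(\zeta_\ell)$ and has no pole along any fibre of the model.

For $j=1,3,\ldots,\ell-2$, put
$$
\theta_j:=\sum_{n\in\Z}(-1)^n\,t^{(2\ell n+j)^2/8}\, .
$$
By Jacobi's triple product formula, $\theta_j$ has no zero in the upper
half-plane. The following result goes back to Klein.

\begin{lemma}{\rm(\cite{ar}, \cite{ibukiyama})}\label{lemma2.3}
The span of the $\theta_j$ is stable under the action of ${\rm SL}_2(\Z)$ in
weight $1/2$. Each element of $\Gamma(\ell)$ acts on it as multiplication by
a root of unity.
\end{lemma}

\section{On bundles which separate a multiple of a rational point}\label{s3}

For $0<\lambda\le\sqrt q-1$, let $s=s(\lambda)$ be the root in $[1/2,1)$ of
\begin{equation}\label{eq3.1}
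s(1-s)=\frac{\lambda(\lambda+2)}{4(q-1)}\, .
\end{equation}
It is strictly decreasing in $\lambda$, and $s(\sqrt q-1)=1/2$. Put
\begin{equation}\label{eq3.2}
x:=1+\frac{\lambda}{2s}\, ,\qquad \delta:=\lceil x\rceil-x\, ,\qquad
s^*(\lambda):=s\Bigl(1-\frac{q-1}{q^2}\,\delta(1-\delta)\Bigr)\, .
\end{equation}
Then $1<x\le1+\lambda\le\sqrt q$, with $x=\sqrt q$ for $\lambda=\sqrt q-1$.
Moreover $s^*(\lambda)\le s(\lambda)$, with equality if and only if $x$ is an
integer.

\begin{theorem}\label{thm3.1}
Let $0<\lambda\le\sqrt q-1$ and $\nu<1-s^*(\lambda)$. There exist an integer
$k$ and a number $\epsilon>0$, depending only on $q,\lambda,\nu$, with the
following property. If a curve $\cX$ over $\fq$ has a bundle $E$ with
$\nu(E)\le\nu$ which separates $kP$ for some $P\in\cX(\fq)$, then
$$
N<(\lambda-\epsilon)(g-1)\, .
$$
\end{theorem}

\begin{corollary}\label{cor3.1}
Let $\cX$ be a curve over $\fq$ with a bundle $E$ such that $\nu(E)\le\nu$ and
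$E$ separates $kP$ for some $P\in\cX(\fq)$.
\begin{enumerate}
\item[\rm(1)] If $0<\nu<1/2$, $\epsilon>0$ and $k\ge k(q,\nu,\epsilon)$, then
$$
N\le\bigl(\sqrt{1+4(q-1)\nu(1-\nu)}-1+\epsilon\bigr)(g-1)\, .
$$
\item[\rm(2)] Let $\delta=\lceil\sqrt q\rceil-\sqrt q$. If
$\nu<\frac12+\frac{q-1}{2q^2}\,\delta(1-\delta)$ and $k\ge k(q,\nu)$, then
$N\le(\sqrt q-1-\epsilon)(g-1)$ for some $\epsilon=\epsilon(q,\nu)>0$.
\end{enumerate}
In particular, $\nu_q\ge1/2$, and $\nu_q>1/2$ if $q$ is not a square.
\end{corollary}

\begin{proof}
(1) The number $\lambda_0=\sqrt{1+4(q-1)\nu(1-\nu)}-1$ is less than
$\sqrt q-1$, and $s(\lambda_0)=1-\nu$. So
$\lambda=\min(\lambda_0+\epsilon,\sqrt q-1)$ satisfies
$\nu<1-s(\lambda)\le1-s^*(\lambda)$, and the theorem applies.

(2) This is the case $\lambda=\sqrt q-1$ of the theorem.
\end{proof}

The proof of Theorem \ref{thm3.1} has a geometric part, which is the next
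proposition, and a numerical part, which occupies two lemmas.

\begin{proposition}\label{prop3.1}
Let $a$ be a pattern with $a_i=0$ for $i>n$. Suppose that a bundle $E$ on
$\cX$ separates the divisor $\sum_ia_i\fr^{n-i}(P)$ for some point $P$. Then
$$
\nu(E)\ge1-\sigma(a,\lambda(\cX))\, .
$$
This holds in particular if $E$ separates $|a|P$ for some $P\in\cX(\fq)$.
\end{proposition}

\begin{proof}
Let $D$ be as in (\ref{eq2.5}) and put $G:=\pi_{1*}\pi_2^*E$. Each $\Gamma_u$
meets $\{P\}\times\cX$ transversally at $(P,\fr^u(P))$. So $\pi_2$ identifies
the fibre of $\pi_1$ over $P$ with the divisor $Z=\sum_ia_i\fr^{n-i}(P)$, and
the fibre of $G$ at $P$ is $H^0(E|_Z)$. The restriction
$H^0(E)\to H^0(E|_Z)$ factors through $H^0(D,\pi_2^*E)=H^0(G)$, and it is
onto by hypothesis. Hence $G$ separates $P$, so $\deg G\ge0$. Now apply Lemma
\ref{lemma2.1}(1).
\end{proof}

\begin{remark}\label{rem3.1}
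For a line bundle and $a=(1,r)$, the proposition is exactly (\ref{eq1.1}).
For $a=(1,1,\ldots,1)$ of growing length it gives in the limit
$N\le(q-1)d$, as in \cite{homma}. The patterns used below have entries which
grow like the powers of $x$.
\end{remark}

\begin{lemma}\label{lemma3.1}
Let $0<\lambda\le\sqrt q-1$ and let $a$ be a pattern. Put
$e_i:=m_i-xm_{i-1}$ for $i\ge0$. Then $\sum_iq^{-i}e_i>0$, and
$$
\sigma(a,\lambda)=s\cdot
\frac{\sum_{i\ge0}q^{-i}e_i^2}{\sum_{i\ge0}q^{-i}e_i}\, .
$$
\end{lemma}

\begin{proof}
Substituting $\lambda=2s(x-1)$ in (\ref{eq3.1}) gives
$(1-s)(q-1)=(x-1)(s(x-1)+1)$, that is,
\begin{equation}\label{eq3.3}
s=\frac{q-x}{q-2x+x^2}\, .
\end{equation}
Put $c:=(q-1)/(q-2x+x^2)$. From (\ref{eq3.3}) we get
$$
2+\lambda=2+2s(x-1)=2cx\, ,\qquad q+1+\lambda=q-1+2cx=c(q+x^2)\, .
$$
Consider the convergent series
$$
U=\sum_iq^{-i}m_i\, ,\qquad V=\sum_iq^{-i}m_i^2\, ,\qquad
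V'=\sum_iq^{-i}m_im_{i-1}\, .
$$
Since
$a_i(a_i-\lambda m_{i-1})=(m_i-m_{i-1})(m_i-(1+\lambda)m_{i-1})$, the
numerator in (\ref{eq2.4}) equals
$$
\frac{q+1+\lambda}{q}\,V-(2+\lambda)V'
=c\Bigl(\frac{q+x^2}{q}\,V-2xV'\Bigr)=c\sum_iq^{-i}e_i^2\, .
$$
The denominator equals $(q-1)U/q$, while $\sum_iq^{-i}e_i=(q-x)U/q>0$. The
lemma follows because $c(q-x)/(q-1)=s$.
\end{proof}

\begin{lemma}\label{lemma3.2}
For $0<\lambda\le\sqrt q-1$ we have $\inf_a\sigma(a,\lambda)\le s^*(\lambda)$,
the infimum being over all patterns. If $x$ is an integer, the infimum equals
$s(\lambda)$.
\end{lemma}

\begin{proof}
Define an infinite sequence by $m_0=1$ and $m_i=\lceil xm_{i-1}\rceil$. Its
numbers $e_i=m_i-xm_{i-1}$ satisfy $e_0=1$, $e_1=\delta$ and $0\le e_i\le1$.
Hence $\sum_iq^{-i}(e_i-e_i^2)\ge\delta(1-\delta)/q$ and
$1\le\sum_iq^{-i}e_i\le q/(q-1)$, so that
\begin{equation}\label{eq3.4}
s\cdot\frac{\sum_iq^{-i}e_i^2}{\sum_iq^{-i}e_i}\le s^*(\lambda)\, .
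\end{equation}
This sequence is not eventually constant, and it has to be cut off. For
$x=\sqrt q$ an abrupt cut would cost too much, so we cut gradually. Implied
constants below depend only on $q$ and $x$. From $m_i\le xm_{i-1}+1$ we have
$m_i=O(x^i)$.

Fix an integer $h\ge1/(x-1)$. For $n\ge1$ put
$$
y_i:=m_n\,x^{i-n}\,\frac{2n+h-i}{n+h}\qquad(n\le i\le2n)\, .
$$
Then $y_n=m_n$, and $y_i/y_{i-1}\ge xh/(h+1)\ge1$ for $n<i\le2n$. Let
$m_i'=m_i$ for $i\le n$, let $m_i'=\lceil y_i\rceil$ for $n<i\le2n$, and let
$m_i'=m_{2n}'$ for $i>2n$. This sequence is non-decreasing and eventually
constant, so it defines a pattern $a^{(n)}$. Put $e_i'=m_i'-xm_{i-1}'$.

For $i\le n$ we have $e_i'=e_i$. For $n<i\le2n$ we have
$y_i-xy_{i-1}=-m_nx^{i-n}/(n+h)$, and rounding changes this by $O(1)$. Since
$n=O(x^n)$, it follows that $e_i'=O(x^i/n)$. For $i>2n$ we have
$e_i'=(1-x)m_{2n}'=O(x^{2n}/n)$. As $x^2\le q$, these estimates give
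$$
\sum_{i>n}q^{-i}e_i'^{\,2}=O(1/n)\, .
$$
By the Cauchy-Schwarz inequality, $\sum_{i>n}q^{-i}|e_i'|$ tends to $0$ as
well. By Lemma \ref{lemma3.1}, $\sigma(a^{(n)},\lambda)$ therefore tends to
the left side of (\ref{eq3.4}). This proves the first assertion.

If $x$ is an integer, then the numbers $e_i$ of any pattern are integers, so
$e_i^2\ge e_i$. Lemma \ref{lemma3.1} then gives $\sigma(a,\lambda)\ge s$ for
every $a$.
\end{proof}

{\em Proof of Theorem \ref{thm3.1}.} By Lemma \ref{lemma3.2} there is a
pattern $a$ with $\sigma(a,\lambda)<1-\nu$. By continuity,
$\sigma(a,\lambda-\epsilon)<1-\nu$ for some $\epsilon>0$. Put $k:=|a|$, and
let $\cX$ and $E$ be as in the statement. If
$\lambda(\cX)\ge\lambda-\epsilon$, then Proposition \ref{prop3.1} gives
$$
\nu(E)\ge1-\sigma(a,\lambda(\cX))\ge1-\sigma(a,\lambda-\epsilon)>\nu\, ,
$$
contrary to the hypothesis. \qed

\begin{remark}\label{rem3.2}
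With $y=q/x$, formula (\ref{eq3.3}) gives
$$
\lambda=\frac{2(x-1)(y-1)}{x+y-2}\, ,
$$
the harmonic mean of $x-1$ and $y-1$. By Lemma \ref{lemma3.2}, integer
patterns improve on $s(\lambda)$ precisely when $x$ is not an integer. For
$q=p^{2m+1}$, $m\ge1$, the value $x=p^m$ gives the lower bound of Bassa,
Beelen, Garcia and Stichtenoth \cite{bbgs} for Ihara's constant. For square
$q$, the value $x=\sqrt q$ gives the limit of modular curves.
\end{remark}

\section{On optimal families at slope one half}\label{s4}

We now show that the value $1/2$ is reached, first by line bundles on modular
curves over $\F_4$ and then, in a different sense, by vector bundles on every
optimal family.

\subsection{The case $q=4$}\label{s4.1}

Let $k=2^u$ with $u\ge2$, and put $\ell=2k+1$. Let $\cX_\ell$ be the model
over $\F_4$ of $X(\ell)$ given by Lemma \ref{lemma2.2}(2).

\begin{theorem}\label{thm4.1}
The curve $\cX_\ell$ satisfies $\lambda(\cX_\ell)\ge\ell/(\ell-6)$. It has a
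line bundle $L$ with
$$
\nu(L)=\frac{\ell-3}{2(\ell-6)}
$$
which separates $kP$ for every point $P$ other than a cusp. Consequently
$\nu_4=1/2$.
\end{theorem}

The choice of $\ell$ is dictated by the following fact on the triangular
numbers $T_i=i(i+1)/2$.

\begin{lemma}\label{lemma4.1}
For $k=2^u$, the integer $\det\bigl(\binom{T_i}{j}\bigr)_{0\le i,j<k}$ is odd.
\end{lemma}

\begin{proof}
Let $0\le i<i'<k$. In $2(T_{i'}-T_i)=(i'-i)(i+i'+1)$, one factor is odd and
the other is positive and less than $2k$. So $k$ does not divide $T_{i'}-T_i$,
and $T_0,\ldots,T_{k-1}$ is a complete system of residues modulo $k$. By
Lucas' theorem, for $j<k$ the parity of $\binom nj$ depends only on $n$
modulo $k$. Modulo $2$, our matrix is thus a row permutation of the
unitriangular matrix $\bigl(\binom ij\bigr)$.
\end{proof}

{\em Proof of Theorem \ref{thm4.1}.} There are $\mu/12$ supersingular points,
and they are rational. With (\ref{eq2.6}) this gives the first assertion.

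We begin the construction of $L$ over $\mathbf C$. For $0\le i<k$ we have
$$
\theta_{2i+1}\in t^{1/8}\bigl(t^{T_i}+t^{T_i+1}\Z[[t]]\bigr)\, .
$$
By Lemma \ref{lemma2.3}, each non-zero $\theta$ in the span of these series
has a divisor on $X(\ell)$, integral away from the cusps. Its degree is
$\mu/24$ by the valence formula in weight $1/2$. By the same lemma, the
orders taken by these divisors at any given cusp are the numbers $1/8+T_i$,
$0\le i<k$. Let $C$ be the sum of the cusps. Then
$$
Z:={\rm div}(\theta_1)-\tfrac18C
$$
is an effective integral divisor supported on the cusps, of degree
$$
d=\frac{\mu}{24}-\frac{\mu}{8\ell}=\frac{\mu(\ell-3)}{24\ell}\, .
$$
The functions $f_i=\theta_{2i+1}/\theta_1$ are sections of $\cO(Z)$, and
their span has the vanishing orders $T_0,\ldots,T_{k-1}$ at every cusp.

Let $W$ be the Wronskian of the $f_i$. It is non-zero by (\ref{eq2.2}) and
Lemma \ref{lemma4.1}, and at each of the $\mu/\ell$ cusps it has order
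$\sum_{i<k}(T_i-i)=\binom k3$. On the other hand, by (\ref{eq2.1}) and
(\ref{eq2.6}) its divisor has degree
$$
\frac{\mu}{\ell}\Bigl(\frac{k(2k-2)}{24}+\frac{k(k-1)(2k-5)}{12}\Bigr)
=\frac{\mu}{\ell}\binom k3\, .
$$
Hence ${\rm div}(W)=\binom k3C$. (This is a form of the known fact that the
Wronskian of the $\theta_j$ is a constant times a power of Dedekind's eta
function; see \cite{milas}.)

Now take the model of Lemma \ref{lemma2.2}(1) over the local ring of
$\Z[\zeta_\ell]$ at a prime above $2$. Let $\cL$ be the line bundle defined
by the closure of $Z$. As $f_i\in\Z[[t]]$, the $f_i$ have no pole along the
special fibre, so they are sections of $\cL$. Thus $W$ is a section of
$\cL^k\otimes\Omega^{k(k-1)/2}$ on the whole model. By (\ref{eq2.2}) and
Lemma \ref{lemma4.1}, its expansion along the section $\infty$ has an odd
leading coefficient. So $W$ does not vanish identically on the special fibre,
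which is irreducible. The divisor of $W$ on the model is therefore the
closure of $\binom k3C$, and it meets the special fibre only at the cusps.

It follows that the restriction $L$ of $\cL$ to the special fibre separates
$kP$ for every point $P$ which is not a cusp, and in particular for the
supersingular points. Its degree is $d$, which gives the stated value of
$\nu(L)$.

As $u\to\infty$, the curves $\cX_\ell$ form an optimal family over $\F_4$,
while $k\to\infty$ and $\nu(L)\to1/2$. Hence $\nu_4\le1/2$. The reverse
inequality is in Corollary \ref{cor3.1}. \qed

\begin{remark}\label{rem4.1}
For $\ell=9$ we have $g=10$, $N\ge27$, $k=4$ and $\nu(L)=1$. The pattern
$a=(1,1,2)$ has $\sigma(a,3)=0$. So Proposition \ref{prop3.1} shows that
$N=27$, and it holds with equality on this curve.
\end{remark}

\subsection{Stable bundles with many sections}\label{s4.2}

We keep the notation (\ref{eq3.2}). Note that $s^*(\lambda)<1$ for every
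$\lambda>0$. For $\nu<1$ the bundles in the next theorem have negative Euler
characteristic, so the Riemann-Roch theorem predicts no section at all.

\begin{theorem}\label{thm4.2}
Let $0<\lambda\le\sqrt q-1$ and $\nu>s^*(\lambda)$. There exist an integer
$R$ and a number $\epsilon>0$, depending only on $q,\lambda,\nu$, such that
every curve $\cX$ over $\fq$ with $N\ge(\lambda-\epsilon)(g-1)$ has a stable
bundle $E$ with the following properties:
\begin{enumerate}
\item[\rm(1)] $\rk E\le R$ and $\nu(E)\le\nu;$
\item[\rm(2)] $E$ separates every sum of at most $g/R$ pairwise non-conjugate
points$;$
\item[\rm(3)] $h^0(E)\ge\lfloor g/R\rfloor\rk E.$
\end{enumerate}
In particular, this applies with any $\nu>1/2$ to all but finitely many
curves of an optimal family.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma3.2} and continuity, there are a pattern $a$ and a number
$\epsilon>0$ with $\sigma(a,\lambda-\epsilon)<\nu$. Choose $n$ so large that
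$a_i=0$ for $i>n$ and
$$
\sigma(a,\lambda-\epsilon)+4|a|q^{-n}\le\nu\, .
$$
Let $D$ and $R$ be as in (\ref{eq2.5}); note that $R\ge q^n$. Take a line
bundle $M$ of degree $3g-1$, so that $\nu(M)-1=2g/(g-1)\le4$. The bundle
$A:=\pi_{2*}\pi_1^*M$ has rank $R$, and $\nu(A)\le\nu$ by Lemma
\ref{lemma2.1}(2).

For a point $Q$, the projection $\pi_1$ identifies the fibre of $\pi_2$ over
$Q$ with an effective divisor $Z_Q$ of degree $R$ on $\cX$, supported on
conjugates of $Q$. The fibre of $A$ at $Q$ is $H^0(M|_{Z_Q})$. Let
$Q_1,\ldots,Q_v$ be pairwise non-conjugate, with $v\le g/R$. The divisors
$Z_{Q_j}$ are pairwise disjoint, and their sum $Z$ has degree at most $g$.
Thus $H^1(M(-Z))=0$, and the map
$$
H^0(M)\longrightarrow H^0(M|_Z)=\bigoplus_jA|_{Q_j}
$$
is onto. It factors through $H^0(D,\pi_1^*M)=H^0(A)$. Hence $A$ separates
$Q_1+\cdots+Q_v$, and so does every quotient bundle of $A$.

Among the quotient bundles of $A$ of least slope, choose $E$ of least rank.
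Every proper quotient bundle of $E$ has larger slope, so $E$ is stable. It
satisfies (1) and (2), and (3) follows from (2).
\end{proof}

\begin{remark}\label{rem4.2}
Over $\mathbf C$ the situation is different, by the standard argument for
limit multiplicities; cf. \cite{dw}. Let $\cX$ be a complex curve whose
hyperbolic metric has injectivity radius at least $\rho$, and let $E$ be
stable with $\nu(E)\le1$. By \cite{ns}, $E$ has a metric for which a section,
lifted to the unit disc, has squared norm $|f(z)|^2(1-|z|^2)^{\nu(E)}$ with
$f$ holomorphic. The mean value inequality on the disc $|z|<\tanh(\rho/2)$
bounds the squared norm at any point by the squared $L^2$-norm divided by
$8\pi\log\cosh(\rho/2)$. As the area is $4\pi(g-1)$, we obtain
$$
h^0(E)\le\frac{(g-1)\rk E}{2\log\cosh(\rho/2)}\, .
$$
For the principal congruence covers of a compact Shimura curve over $\Q$,
$\rho$ tends to infinity with the level. Their good reductions modulo $p$
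form optimal families over $\F_{p^2}$, see \cite{ihara}. So stable bundles of
bounded rank and slope at most $g-1$ have $o(g)$ sections in characteristic
zero, while by Theorem \ref{thm4.2} this fails in characteristic $p$ already
at slope $(1/2+\epsilon)(g-1)$.
\end{remark}

\begin{remark}\label{rem4.3}
Let $q$ be a non-square, and suppose that an optimal family over $\fq$
exists. Put $s^*=s^*(\sqrt q-1)<1/2$. Theorem \ref{thm4.2} gives bundles with
$\nu(E)$ at most $s^*+\epsilon$, while Theorem \ref{thm3.1} forbids bundles
with $\nu(E)\le1-s^*-\epsilon$ to separate a large multiple of a rational
point. The two ranges overlap, but there is no contradiction. The divisors
$Z_Q$ and $Z_{\fr(Q)}$ have points in common, so the sections coming from $M$
do not separate conjugate points, and Proposition \ref{prop3.1} does not
apply to them. To prove that the Drinfeld-Vl\u adu\c t bound is not attained
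for non-square $q$, it would be enough to construct, on every optimal family,
bundles of slope $(1/2+o(1))(g-1)$ with the separation property of Theorem
\ref{thm4.1}. We have not been able to do this.
\end{remark}

\end{document}
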